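# Meson Amplitudes of the Effective String at One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute planar $M$-meson amplitudes of the Polchinski–Strominger effective string in $d$ dimensions, for large positive invariants of order $E^2$ with arbitrary fixed ratios. The terms of order $E^2$ and $E^{1/2}$ in the logarithm of the amplitude were known. We obtain the terms of order $\ln E$ and $E^0$ for every $M$, with no free parameter except the normalization. The conformal anomaly enters through one convergent integral. We evaluate it for $M=4$, for $M=5$, and for any $M$ in three-dimensional kinematics. For $M=4$ it cancels at all angles, and the leading Regge trajectory fixes the amplitude through order $E^{-1/2}$. The asymptotic intercept is $1$ rather than $(d-2)/24$.

## I. Introduction

A long confining flux tube is described by the effective string theory of Polchinski and Strominger [1]. Its spectrum has been studied in detail, while much less is known about scattering (see [2] for some approaches). Makeenko [3] proposed to treat the Regge regime semiclassically. From a momentum-space Lüscher term he obtained the trajectory $\alpha(t)=\alpha't+(d-2)/24$; see also [4]. His calculation concerns the coefficient of $\ln s$ in the logarithm of the four-point amplitude.

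Two later developments bear on this result. Hellerman and Swanson [5] computed the energy of a rotating string and found the asymptotic intercept $1$ for every $d$. On the scattering side, Caron-Huot, Komargodski, Sever and Zhiboedov [6] showed that the Gross–Mende–Mañes exponent [7] is universal when $s$ and $t$ are large and *positive*. Sever and Zhiboedov [8] then found, for any number of mesons, the first correction. It is of order $E^{1/2}$ and comes from the endpoint masses. To our knowledge, the power-law prefactor has so far been known only for critical strings [9].

In this paper we compute that prefactor for $3\le d\le26$. For $M$ scalar mesons with momenta $p_i$ and masses $m_i$, the result is

$$
A_M\simeq\mathcal N\,\frac{\prod_{i<j}|\sigma_{ij}|^{2\alpha'p_i\cdot p_j}}{\sqrt{\det'\Phi}}\;\prod_{i=1}^M G_i^{(1+\alpha'm_i^2)/2}\;\,\Omega^{(26-d)/48}\;e^{-S_b}.\tag{1}
$$

Here the $\sigma_i$ solve the scattering equations and $\sigma_{ij}=\sigma_i-\sigma_j$. The matrix $\Phi$ is the Hessian at this solution, and $G_i=\Phi_{ii}$. The boundary action $S_b$ is given by Eq. (11), the anomaly factor $\Omega$ by Eq. (15), and $\mathcal N$ is a constant. The relative error is $O(1/E)$ up to logarithms.

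For four mesons we find $\Omega=1$ identically, so that

$$
A_4\simeq\mathcal N\,\frac{(s+t)^{\alpha'(s+t)}}{s^{\alpha's}\,t^{\alpha't}}\,\sqrt{st(s+t)}\left(\frac{st}{s+t}\right)^{\mu/2}e^{-S_b},\qquad \mu=\alpha'\sum_i m_i^2,\tag{2}
$$

in any dimension. The dependence on $d$ first appears for five mesons.

Equation (1) is derived within effective field theory, under two assumptions.

1. The embedding coordinates are the only light worldsheet fields, the string ends have no internal structure, and Poincaré symmetry and parity hold. The local operators are then those classified in [10,11].
2. The unknown dynamics at the string scale is local, and the resulting coupling of each external meson, which no symmetry forbids, is nonzero.

The statements about the saddle point and the evaluations of $\Omega$ are exact. As in [6], $E^2$ is given a small phase to avoid the resonance poles. For $M>4$, Eq. (1) is the contribution of one saddle point, and we do not study whether others can compete with it.

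## II. The classical limit

### A. Saddle point and induced metric

We use the mostly plus signature and take all momenta incoming. Choose null momenta $k_i=p_i+O(1/E)$ with $\sum k_i=0$, and put $s_{ij}=-2k_i\cdot k_j$. On the upper half-plane $z=x+iy$ the saddle point [7] is

$$
X=-i\alpha'\sum_i k_i\ln|z-\sigma_i|^2,\qquad \partial X=-i\alpha'P,\qquad P(z)=\sum_i\frac{k_i}{z-\sigma_i}.\tag{3}
$$

The Virasoro constraint $P^2=0$ is equivalent to the scattering equations $\sum_{j\ne i}s_{ij}/\sigma_{ij}=0$. These extremize

$$
\mathcal F=-\sum_{i<j}s_{ij}\ln|\sigma_{ij}|,\qquad 
\Phi_{ij}\equiv\partial_i\partial_j\mathcal F=-\frac{s_{ij}}{\sigma_{ij}^2}\ \ (i\neq j),\qquad \Phi_{ii}\equiv G_i=\sum_{j\ne i}\frac{s_{ij}}{\sigma_{ij}^2}.\tag{4}
$$

As usual [12], $\det'\Phi$ is the minor with the rows and columns $a,b,c$ deleted, divided by $(\sigma_{ab}\sigma_{bc}\sigma_{ca})^2$.

Let $\Pi(z)=\prod_i(z-\sigma_i)$. By momentum conservation, $N=\Pi P$ is a null polynomial vector of degree $M-2$ [12]. The product $N(z)\cdot N(z')$ is symmetric and vanishes at $z=z'$. Therefore

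$$
2N(z)\cdot N(z')=(z-z')^2f(z,z'),\qquad f(z,z')=\sum_{a,b=0}^{n}\mathsf f_{ab}z^az'^b,\qquad n=M-4,\tag{5}
$$

with a symmetric matrix $\mathsf f$. We write $f(z)=f(z,\bar z)$ and $c=\mathsf f_{nn}$. The induced metric $e^\varphi|dz|^2$ is then

$$
e^\varphi=4\alpha'^2y^2\,G,\qquad G=\frac{f(z)}{|\Pi(z)|^2}=\sum_{i<j}\frac{s_{ij}}{|z-\sigma_i|^2|z-\sigma_j|^2}.\tag{6}
$$

The two forms of $G$ follow from computing $2\partial X\cdot\bar\partial X$ and $(\partial_yX)^2$, respectively. The residue of $G$ at a puncture is $\lim_{z\to\sigma_i}|z-\sigma_i|^2G=G_i$.

### B. Regular saddle points

The effective theory requires a metric that does not degenerate inside the worldsheet. This property is controlled by the Hessian. Since $k_i=N(\sigma_i)/\Pi'(\sigma_i)$, Eqs. (4)–(6) give, for all $i$ and $j$,

$$
\Phi_{ij}=\frac{f(\sigma_i,\sigma_j)}{\Pi'(\sigma_i)\Pi'(\sigma_j)}.\tag{7}
$$

Thus any principal minor of $\Phi$ of size $M-3$ is congruent to $\mathsf f$ through a rescaled Vandermonde matrix. In particular,

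$$
{\det}'\Phi=\frac{\det\mathsf f}{\Delta^2},\qquad \Delta=\prod_{i<j}|\sigma_{ij}|.\tag{8}
$$

We call a saddle point *regular* if the $\sigma_i$ are real, follow the flavor ordering, and give a nondegenerate minimum of $\mathcal F$ modulo $SL(2;\mathbb R)$. Then $\mathsf f$ is positive definite. Hence $c>0$ and $f(z)>0$ for all $z$, and the metric (6) is smooth and positive for $y>0$.

For $M=4$ the saddle point is regular when $s,t>0$. Appendix A shows that regular saddle points exist for every $M$, including in four dimensions. From now on we assume regularity.

### C. Vicinity of a puncture

Near $\sigma_i$ we expand $P=k_i/(z-\sigma_i)+a_i+b_i(z-\sigma_i)+\dots$. The constraint gives

$$
k_i\cdot a_i=0,\qquad -a_i^2=2k_i\cdot b_i=G_i.\tag{9}
$$

Introduce $\zeta=\sqrt{\alpha'G_i}\,(z-\sigma_i)=|\zeta|e^{i\theta}$ and write $\partial_\zeta X=\sum_{l\ge-1}v_l\zeta^l$. Scalar products of the Laurent coefficients of $P$ are at most $O(E^2)$, so $v_l\cdot v_{l'}=O(E^{-l-l'})$. The products with $l+l'<0$ vanish. Those with $l+l'=0$ are fixed by Eq. (9) to be independent of the kinematics.

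Therefore, at fixed $\zeta$ and up to a Poincaré transformation, the surface tends to one and the same shape for all processes:

$$
ds^2=4\alpha'\sin^2\theta\,|d\zeta|^2\,\big[1+O(\zeta/E)\big].\tag{10}
$$

The string at fixed $|\zeta|$ has length $4\sqrt{\alpha'}|\zeta|$. It is long for $|\zeta|\gg1$, and the effective theory fails in the tip $|\zeta|\lesssim1$.

## III. Semiclassical correction

### A. Boundary action

The metric (6) also degenerates at $y=0$, where the string end moves along a null curve. Hellerman and Swanson [11] showed that operators at such a boundary are polynomials in $\partial_x^pX\cdot\partial_x^qX$, dressed by quarter-integer powers of $(\partial_x^2X)^2=4\alpha'^2G$.

It is convenient to use the invariant parameter $dw=G^{1/4}dx$, which is of order $E^{1/2}$. Then $\partial_w^pX\cdot\partial_w^qX$ is of order $E^{(4-p-q)/2}$. These products are constants for $p+q\le5$. They reduce to a single invariant $\chi$ for $p+q=6$ and to its derivative for $p+q=7$. Hence

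$$
S_b=\int dw\,(\kappa+\kappa'\chi)+O(E^{-3/2}),\qquad \chi=\frac{(\partial_w^3X)^2}{2(\partial_w^2X)^2}.\tag{11}
$$

The two terms are of order $E^{1/2}$ and $E^{-1/2}$, and there is none of order $E^0$. The first is the correction of Ref. [8], where $\kappa=\tfrac43\sqrt\pi\,\alpha'm_q^{3/2}$ for endpoint mass $m_q$. At a puncture $\chi\simeq-3/(2w^2)$, and the integral is understood as its finite part.

We need $S_b$ only on the unperturbed surface, because its second-order effect is $O(E/E^2)$. Bulk higher-derivative operators and two-loop terms start at $E^{-2}$ [10], apart from boundary divergences which renormalize $\kappa$ and $\kappa'$.

### B. External mesons

We cut the surface along the arcs $|\zeta|=\zeta_0$, where $\zeta_0$ is large but independent of $E$. Their radii in the $z$ plane are

$$
\varepsilon_i=\zeta_0/\sqrt{\alpha'G_i}.\tag{12}
$$

Each tip is joined to the rest of the surface by the weakly coupled wedge $\zeta_0<|\zeta|\ll E$. In light-cone gauge the fluctuations on this wedge are transverse oscillators $\cos l\theta$. Their energies, conjugate to $\ln|\zeta|$, are $l=1,2,\dots$, while the mode $l=0$ is fixed by the momentum. A fluctuation created in the tip therefore reaches the rest of the surface suppressed by $E^{-l}$.

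By Sect. II C, the classical background seen by the tip is also independent of the kinematics, up to $O(1/E)$. To this accuracy, each tip contributes a constant that depends only on the meson and on $\zeta_0$. All dependence on the kinematics comes from the outer region, including its cutoffs (12).

The meson masses affect the outer region through $\delta p_i=p_i-k_i=O(1/E)$. To first order they supply the factor $\exp(i\sum\delta p_i\cdot X_i)$. Here

$$
X_i=-i\alpha'\Big(k_i\ln\varepsilon_i^2+\sum_{j\ne i}k_j\ln\sigma_{ij}^2\Big)
$$

is the mean value of $X$ on the $i$th arc. Since $2k_i\cdot\delta p_i=-m_i^2+O(E^{-2})$, this factor combines with the classical action into

$$
\prod_{i<j}|\sigma_{ij}|^{2\alpha'p_i\cdot p_j}\prod_i\varepsilon_i^{-\alpha'm_i^2}\;\propto\;\prod_{i<j}|\sigma_{ij}|^{2\alpha'p_i\cdot p_j}\prod_iG_i^{\alpha'm_i^2/2}.\tag{13}
$$

Thus an on-shell meson is dressed by a power of $G_i$. This is the counterpart of the dressing of off-shell bulk operators by powers of the induced metric, found by Hellerman and Maeda [13].

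### C. Matching to the critical string

The same cutting applies to the tachyon amplitude in $d=26$, for which $\alpha'm_i^2=-1$ and $S_b=0$. That amplitude is known exactly. The saddle point of its Koba–Nielsen integral contributes a constant times $({\det}'\Phi)^{-1/2}\prod|\sigma_{ij}|^{2\alpha'p_i\cdot p_j}$.

In the outer region, both theories describe a Nambu–Goto string fluctuating around the same surface. They differ in three respects:

- the boundary action, which gives $e^{-S_b}$;
- the external masses, which by Eq. (13) give $\prod G_i^{(1+\alpha'm_i^2)/2}$ relative to the tachyons;
- the number of directions orthogonal to all the momenta.

The fluctuation in each such direction is a free scalar on the metric (6) with Neumann boundary conditions. Denote its partition function by $Z$. The rest of the one-loop determinant, including the measure, is common to the two theories and cancels in their ratio. We thus obtain Eq. (1), with $\Omega^{(26-d)/48}\propto Z^{d-26}$.

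Projective invariance checks the exponent of $G_i$. Under $\sigma\to(a\sigma+b)/(c'\sigma+d')$ with $J_i=|c'\sigma_i+d'|$, one has $G_i\to J_i^4G_i$. The Koba–Nielsen factor is multiplied by $\prod J_i^{-2\alpha'm_i^2}$ and $\det'\Phi$ by $\prod J_i^4$. The exponent in Eq. (1) is the only one for which these factors cancel.

### D. The anomaly integral

For a metric $e^{\phi}\hat g$ and a boundary that is geodesic in $\hat g$, the Polyakov–Alvarez formula [14] reads

$$
\ln Z=\ln Z[\hat g]+\frac{I}{96\pi},\qquad I=\int\!\sqrt{\hat g}\,\big[(\hat\nabla\phi)^2+2\hat R\phi\big],\tag{14}
$$

up to area and perimeter terms. On the induced metric, the factor $\exp[(d-26)I/96\pi]$ is the Polchinski–Strominger term.

We evaluate $I$ for the metric (6) with the cutoffs (12) in Appendix B. Its divergence at $y=0$ renormalizes $S_b$, as for the rotating string [5]. The remainder is $-2\pi\ln\Omega$ plus a constant, where

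$$
\ln\Omega=2(n+2)\ln c-\sum_{i=1}^M\ln f(\sigma_i)-\frac{\mathcal E[f]}{2\pi},\tag{15}
$$

$$
\mathcal E[f]=\lim_{L\to\infty}\Big\{\int_{|z|<L,\;y>0}\!\!dx\,dy\,\Big[(\nabla\ln f)^2+\frac4y\,\partial_y\ln f\Big]-4\pi n(n+2)\ln L\Big\}.\tag{16}
$$

The integrand is smooth because $f$ is positive and even in $y$. This completes the derivation of Eq. (1). Since $f\propto E^2$, we have $\Omega\propto E^{2(M-4)}$.

## IV. Four-point amplitude and Regge trajectory

### A. The amplitude

For $M=4$ we have $n=0$ and $f=c$. Then $\mathcal E=0$ and $\ln\Omega=4\ln c-4\ln c=0$. The anomaly cancels for all $s/t$.

Choose $\sigma_i=(0,r,1,\infty)$. The scattering equation and Eq. (6) give

$$
r=\frac{s}{s+t},\qquad G=\frac{\nu}{|z(z-r)(z-1)|^2},\qquad \nu=\frac{st}{s+t}.\tag{17}
$$

The powers of $\sigma_4$ cancel in Eq. (1). Omitting them,

$$
G_1=\frac{\nu}{r^2},\qquad G_2={\det}'\Phi=\frac{\nu}{r^2(1-r)^2},\qquad G_3=\frac{\nu}{(1-r)^2},\qquad G_4=\nu .
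$$

Substitution gives $r^{-\alpha's-1}(1-r)^{-\alpha't-1}\nu^{(3+\mu)/2}e^{-S_b}$, which is Eq. (2). The boundary integrals are done in Appendix C:

$$
S_b=4\kappa\,\nu^{1/4}\big[\mathbf K(r)+\mathbf K(1-r)\big]+2\kappa'\nu^{-1/4}\big[\mathbf H(r)+\mathbf H(1-r)\big].\tag{18}
$$

Here $\mathbf H(r)=3\mathbf E(r)-(2-r)\mathbf K(r)$, and $\mathbf K,\mathbf E$ are the complete elliptic integrals with parameter $r$. The first term is that of Ref. [8].

The treatment of the tips can be tested in the critical string. The argument of Sect. III B also applies to a spinning state polarized along $a_i$. For such states, with levels adding up to $\mu+4$, Eqs. (15) and (43) of Chan, Ho and Lee [9] give the prefactor $(st)^{(1+\mu)/2}(s+t)^{(1-\mu)/2}$. This agrees with Eq. (2) for all levels and angles.

### B. The Regge limit

For $s\gg t\gg1/\alpha'$ we have $\mathbf K(r)\simeq\tfrac12\ln(16s/t)$ and $\mathbf H(r)\simeq3-\mathbf K(r)$. Equations (2) and (18) then give $A_4\propto s^{\alpha(t)}$ with

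$$
\alpha(t)=\alpha't-2\kappa\,t^{1/4}+1+\kappa't^{-1/4}+\dots\tag{19}
$$

The constant term agrees with the spectrum of Ref. [5]. Conversely, the trajectory determines $\alpha'$, $\kappa$ and $\kappa'$. Together with the meson masses, it therefore fixes the amplitude at all angles through order $E^{-1/2}$, up to normalization.

The disagreement with Ref. [3] has a simple origin. In the Regge limit the surface develops a neck $\eta\ll|z-1|\ll1$ with $\eta\sim t/s$. In polar coordinates $(\varrho,\theta)$ around $z=1$, the metric on the neck is

$$
e^\varphi=\frac{4\alpha'^2t\,\sin^2\theta}{\varrho^2},\qquad (\nabla\varphi)^2=\frac{4}{\varrho^2\sin^2\theta}.\tag{20}
$$

The finite part of $\int_0^\pi d\theta/\sin^2\theta$ is zero, so $I$ contains no $\ln\eta$.

Reference [3] derives the metric (6), but evaluates the anomaly on the flat metric of a rectangle. This amounts to dropping $\sin^2\theta$ in Eq. (20). One then gets $I=4\pi\ln(s/t)$ and the intercept $1+(d-26)/24=(d-2)/24$. The curvature of the actual surface cancels this shift.

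Equation (20) also shows that the width of the neck is $4\alpha'\sqrt t$, whatever its length. The expansion therefore requires large $\alpha't$, and large $\ln(s/t)$ alone is not sufficient.

## V. Generalization to $M>4$

### A. Five mesons

For $n=1$ the polynomial is $f=c\,(|z-x_*|^2+\rho^2)$, with $\det\mathsf f=c^2\rho^2$. In polar coordinates around $x_*$, the two terms of Eq. (16) integrate to $2\pi\ln(L^2/\rho^2)-2\pi$ and $4\pi\ln(L^2/\rho^2)$. Hence

$$
\Omega=e\,\frac{(\det\mathsf f)^3}{\prod_if(\sigma_i)}.\tag{21}
$$

To express this through the invariants, set $x_*=0$. The $4\times4$ coefficient matrix of $(z-z')^2f(z,z')$ then has determinant $(c^2\rho^2)^2$. Evaluating Eq. (5) at $z,z'\in\{\sigma_1,\dots,\sigma_4\}$ and taking determinants gives $(\det\mathsf f)^2=\Delta^2\Gamma$, where $\Gamma=\det(s_{ij})_{i,j\le4}$. Since $\prod f(\sigma_i)=\Delta^4\prod G_i$, we arrive at

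$$
A_5\simeq\mathcal N\,\frac{\Delta^{1/2}}{\Gamma^{1/4}}\prod_{i<j}|\sigma_{ij}|^{2\alpha'p_i\cdot p_j}\prod_iG_i^{(1+\alpha'm_i^2)/2}\left(\frac{\Gamma^{3/2}}{\Delta\prod_iG_i}\right)^{\!(26-d)/48}e^{-S_b}.\tag{22}
$$

The soft limit provides a check. As $k_5$ becomes small, $f\to c|z-\sigma_5|^2$ and $\det\mathsf f\to cf(\sigma_5)$. Equation (21) then gives $\Omega\to e\,G_5^2/G^{(4)}(\sigma_5)$, where $G^{(4)}$ refers to the four-point surface. On that surface $G_5\propto k_5\cdot\partial_x^2X$ and $G^{(4)}\propto(\partial_x^2X)^2$. The nonlocal integral thus reduces to data at the emission point, as locality requires.

### B. Three-dimensional kinematics

Suppose the momenta span three dimensions. Their Gram matrix is real and indefinite, so they can be taken real in signature $(2,1)$ or $(1,2)$. Regularity implies that $N(z)$ has no zeros and has degree exactly $M-2$. Being null, it is proportional to $(\lambda_1^2,\lambda_1\lambda_2,\lambda_2^2)$, with coprime real polynomials of degree $M/2-1$ [12]. In particular, $M$ is even.

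We normalize these polynomials so that

$$
f=B^2,\qquad B(z,z')=\frac{\lambda_1(z)\lambda_2(z')-\lambda_2(z)\lambda_1(z')}{z-z'}.\tag{23}
$$

Appendix C shows that, for every such $M$,

$$
\Omega=e^{2(M-4)}\,\frac{\mathrm{Res}(\lambda_1,\lambda_2)^8}{\prod_iB(\sigma_i,\sigma_i)^2},\tag{24}
$$

where Res is the resultant of the two binary forms. This gives the one-loop factor of every regular saddle point in $d=3$ in closed form.

### C. Regge limits

Let $q$ neighboring punctures, with $2\le q\le M-2$, shrink to a cluster of size $\eta\sim t/s$. Keep their invariant mass squared $t$ fixed, and let the surface stay regular on both sides of the neck.

On the neck, Eq. (6) reduces to $G\simeq t/\varrho^4$, which is again Eq. (20). The Dirichlet integral over the cluster is scale invariant. Hence $\Omega$ has a finite limit.

The remaining factors of Eq. (1) scale as follows, with sums over the cluster:

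- the Koba–Nielsen factor as $\eta^{-\alpha't+\alpha'\sum m_i^2}$;
- the dressing as $\eta^{-q-\alpha'\sum m_i^2}$;
- the Hessian factor as $\eta^{q-1}$.

Their product is $\eta^{-\alpha't-1}$. The intercept is thus $1$ in every such channel, at any multiplicity and for any external masses.

## VI. Application to QCD

In a planar confining theory that satisfies our assumptions, $\kappa$ and $\kappa'$ belong to the string ends and do not depend on the external states. Consider two four-point amplitudes with the same quark flavors and different scalar mesons. By Eq. (2), their ratio is

$$
\frac{A_4}{\tilde A_4}\simeq\text{const}\times\left(\frac{st}{s+t}\right)^{(\mu-\tilde\mu)/2}.\tag{25}
$$

No Wilson coefficient other than $\alpha'$ enters. This extends the high-energy relations of the critical string [9] to a spectrum without degeneracies.

We can also extract couplings, if we assume in addition that a single Regge pole dominates at $s\gg t$. Its contribution is proportional to $\gamma(t)(-s)^{\alpha(t)}/\sin\pi\alpha(t)$, which becomes a constant times $\gamma(t)s^{\alpha(t)}$ when $t$ has a phase. Equations (2) and (18) give

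$$
\gamma(t)\propto t^{-\alpha(t)+(3+\mu)/2}\exp\!\big[\alpha't-2\kappa(\pi+\ln16)\,t^{1/4}\big].
$$

At the pole $\alpha(t)=J$, Stirling's formula yields the product of the two couplings to the spin-$J$ meson:

$$
\gamma_J\propto\frac{\alpha'^J}{J!}\,J^{\,2+\mu/2}\exp\!\Big[-2\kappa(\pi+\ln16)(J/\alpha')^{1/4}\Big]\big[1+O(J^{-1/4})\big].\tag{26}
$$

For $\mu=-4$ and $\kappa=0$ this is the residue of the Veneziano amplitude.

Two limitations matter for real QCD. First, hard scattering at $t<0$ is governed by short distances [8,15]. The constant in Eq. (19) therefore describes the trajectory at large positive $t$ and does not predict $\alpha(0)$. Second, quark spin adds degrees of freedom at the string ends, which assumption 1 excludes.

## VII. Conclusion

We have obtained the high-energy amplitudes of the open effective string through one loop, for any number of mesons and any ratios of the invariants that admit a regular saddle point. Two observations made this possible. The surface near each puncture has a universal shape, so an external meson enters only through its mass and one constant. The induced metric and the Hessian are governed by the same polynomial $f$, which reduces the anomaly to the integral (16).

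At four points the anomaly cancels, and the intercept found from scattering agrees with the one found from the spectrum. At five points it gives an explicit factor, raised to the power $11/24$ in four dimensions. The inclusion of quark spin and the extension to closed strings remain open.

## Appendix A: Existence of regular saddle points

**Positive kinematics.** Suppose that all planar invariants $-(k_i+\dots+k_j)^2$ are positive, and that $s_{ij}<0$ whenever $1\le i$ and $i+2\le j\le M-1$. There is then exactly one real ordered saddle point, and it is regular. Existence and uniqueness are known [16] (see also [17]), and we recall the convexity argument.

Set $\sigma_M=\infty$ and $\sigma_{a+1}-\sigma_a=e^{\xi_a}$. Then

$$
\mathcal F=-\sum_{a=1}^{M-2}s_{a,a+1}\,\xi_a+\sum_{j\ge i+2}|s_{ij}|\,\ln\sum_{a=i}^{j-1}e^{\xi_a}.
$$

This function is invariant under a common shift of the $\xi_a$. Every term is convex, and the term $(i,j)=(1,M-1)$ has a positive definite Hessian modulo that shift.

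Normalize $\max_a\xi_a=0$. Replacing each logarithm by the largest $\xi_a$ in its sum bounds $\mathcal F$ from below by $\int_0^\infty d\tau\,Y(\tau)$. Here $Y(\tau)$ is the sum of the planar invariants attached to the maximal intervals of $\{a:\xi_a<-\tau\}$. So $\mathcal F$ grows at least linearly at infinity and has a unique nondegenerate minimum.

**Four dimensions.** Take $\lambda_2=\prod_{a=1}^l(z-x_a)$ with distinct real $x_a$, and

$$
\frac{\lambda_1}{\lambda_2}=\rho_0z-\sum_a\frac{\rho_a}{z-x_a},\qquad \rho_0,\rho_a>0 .
$$

The kernel (23) is

$$
B(z,z')=\lambda_2(z)\lambda_2(z')\Big[\rho_0+\sum_a\frac{\rho_a}{(z-x_a)(z'-x_a)}\Big],
$$

which has a positive definite coefficient matrix.

Take a second such pair $\tilde\lambda$ with $l+\tilde l=M-4$, and set $N_{\alpha\dot\alpha}=\lambda_\alpha\tilde\lambda_{\dot\alpha}$. For any ordered $\sigma_i$, the vectors $k_i=N(\sigma_i)/\Pi'(\sigma_i)$ are null, sum to zero and obey the scattering equations. With a suitable normalization, $f=B\tilde B$. This kernel is a sum of squares of polynomials which span all degrees up to $n$, so $\mathsf f$ is positive definite. The choice $\tilde\lambda=\lambda$ gives three-dimensional kinematics.

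## Appendix B: Derivation of Eq. (15)

**Regularization.** Near the boundary the Gaussian curvature is $\mathcal K=[1+O(y^2)]/(4\alpha'^2y^4G)$. We replace $\varphi$ by $\varphi+U(\alpha'\mathcal K)$, where $U$ vanishes for small argument and makes the metric smooth at $y=0$. This changes the metric in a layer of thickness $y_0(x)=(\alpha'G)^{-1/4}$.

In the layer, the regularized $\varphi$ is a function of $x$ plus a fixed function of $y/y_0$. The corrections are $O(y^2)$, because $G$ is even in $y$. Hence $\int dy\,(\nabla\varphi)^2$ equals its Hadamard finite part, plus $\text{const}/y_0$, plus local terms of order $y_0$. The last two contributions renormalize $\kappa$ and $\kappa'$, and no term of order $E^0$ depends on $U$.

We close each tip with a fixed cap in the variable $\zeta$. The caps contribute constants, because the Dirichlet integral is scale invariant.

As the reference metric we take $|dz|^2$ for $|z|<L$ and its image under inversion outside. Its curvature is $\hat R=(4/L)\,\delta(|z|-L)$. At large $|z|$ we have $e^\varphi\propto cy^2/|z|^8$. Up to terms independent of the kinematics, Eq. (14) therefore becomes

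$$
I=\text{f.p.}\!\int_D(\nabla\varphi)^2+8\pi\ln c .\tag{B1}
$$

Here $D$ is the half-disk of radius $L$ with half-disks of radii $\varepsilon_i$ removed around the punctures.

**Three integrals.** Let $h=-\sum_{a=1}^l\ln|z-x_a|^2$ with distinct real $x_a$. Let $v$ be smooth and even in $y$, with $v\simeq\ln c_v+2n_v\ln|z|$ at infinity. On such a domain, with small $\varepsilon_a$ and large $L$,

$$
\int(\nabla h)^2=4\pi l^2\ln L-4\pi\sum_a\ln\varepsilon_a-8\pi\sum_{a<b}\ln|x_a-x_b|,\tag{B2}
$$

$$
\int\nabla v\cdot\nabla h=2\pi\sum_av(x_a)-2\pi l\,(\ln c_v+2n_v\ln L),\tag{B3}
$$

$$
\int\frac{\partial_yh}{y}=-2\pi\sum_a\ln\frac L{\varepsilon_a}.\tag{B4}
$$

The first two follow from Green's formula, since $h$ is harmonic and $\partial_yh=0$ on the real axis. The third follows from $\partial_yh/y=-2\sum_a|z-x_a|^{-2}$.

**Evaluation.** Write $\varphi=\ln y^2+\psi+h+\text{const}$, with $\psi=\ln f$ and $h=-\ln|\Pi|^2$. Then

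$$
(\nabla\varphi)^2=\frac4{y^2}+\Big[(\nabla\psi)^2+\frac4y\partial_y\psi\Big]+(\nabla h)^2+2\nabla\psi\cdot\nabla h+\frac4y\partial_yh .
$$

The finite part of $\int4/y^2$ over a half-disk is $-4\pi$ for any radius, so the first term gives a constant. The bracket gives $\mathcal E[f]$. Using Eqs. (B2)–(B4) for the other terms and dropping $\ln L$, we find

$$
I=4\pi\sum_i\ln\varepsilon_i-8\pi\ln\Delta+4\pi\sum_i\ln f(\sigma_i)-4\pi(M-2)\ln c+\mathcal E[f].
$$

By Eq. (12) and $\prod G_i=\Delta^{-4}\prod f(\sigma_i)$,

$$
4\pi\sum_i\ln\varepsilon_i=8\pi\ln\Delta-2\pi\sum_i\ln f(\sigma_i)+\text{const}.
$$

The terms with $\Delta$ cancel. We are left with $I=-2\pi\ln\Omega+\text{const}$, where $\Omega$ is given by Eq. (15).

## Appendix C: Derivation of Eqs. (18) and (24)

**Boundary integrals.** For $M=4$, Eq. (5) gives

$$
\partial_wX(w_1)\cdot\partial_wX(w_2)\propto\frac{(x_1-x_2)^2}{x'(w_1)\,x'(w_2)} .
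$$

Expanding to fourth order in $w_1-w_2$ shows that $\chi$ is the Schwarzian derivative $\{x,w\}$.

On the interval $0<x<r$, put $x=r\,\mathrm{sn}^2(v|r)$. Then $w=2\nu^{1/4}v$ with $0<v<\mathbf K(r)$. Moreover, $\{x,v\}=-6\wp(2v)$, where $\wp(v)=\mathrm{sn}^{-2}v-(1+r)/3$. Using $\text{f.p.}\int_0^{\mathbf K}\mathrm{sn}^{-2}v\,dv=\mathbf K-\mathbf E$, we obtain

$$
\int dw=2\nu^{1/4}\mathbf K(r),\qquad \text{f.p.}\!\int\chi\,dw=\nu^{-1/4}\mathbf H(r).
$$

The opposite interval gives the same result. The other two follow by $r\to1-r$. Their sum is Eq. (18).

**The resultant.** Let $l=n/2$. An $SL(2;\mathbb R)$ rotation of $(\lambda_1,\lambda_2)$ makes $\lambda_2$ monic of degree $l$. We choose signs so that $B(z,\bar z)>0$. The leading coefficient of $\lambda_1$ is then $c_B=\sqrt c$. Positivity of $B$ forces the zeros $x_a$ of $\lambda_2$ to be real and simple.

Put $\beta=\ln B(z,\bar z)$ and $h=-\ln|\lambda_2|^2$. The function $ye^{\beta+h}=\mathrm{Im}(\lambda_1/\lambda_2)$ is harmonic. Setting its Laplacian to zero gives

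$$
(\nabla\beta)^2+\frac2y\partial_y\beta=-\nabla^2\beta-(\nabla h)^2-2\nabla\beta\cdot\nabla h-\frac2y\partial_yh .
$$

Since $\ln f=2\beta$, the left-hand side is one quarter of the integrand in Eq. (16). We integrate the right-hand side using $\int\nabla^2\beta=2\pi l$ and Eqs. (B2)–(B4). The radii $\varepsilon_a$ cancel, and the $\ln L$ terms match the subtraction in Eq. (16). This leaves

$$
\tfrac14\mathcal E=-2\pi l+8\pi\sum_{a<b}\ln|x_a-x_b|-4\pi\sum_a\ln B(x_a,x_a)+4\pi l\ln c_B .
$$

Now use

$$
B(x_a,x_a)=|\lambda_1(x_a)\lambda_2'(x_a)|,\qquad \prod_a|\lambda_2'(x_a)|=\prod_{a<b}(x_a-x_b)^2,\qquad |\mathrm{Res}|=c_B\prod_a|\lambda_1(x_a)| .
$$

These give

$$
\mathcal E=-8\pi l-16\pi\ln|\mathrm{Res}|+16\pi(l+1)\ln c_B .
$$

On substitution into Eq. (15) the terms with $c_B$ cancel, which proves Eq. (24).
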